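\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bdry}{\partial}
\newcommand{\gen}{\operatorname{genus}}

\title{Higher genus bridge numbers of connected sums and satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{bridge number, handle number, Heegaard splittings, sutured manifolds, tunnel number, connected sum, satellite knot}

\begin{document}

\begin{abstract}
We prove Doll's conjecture that the genus $g$ bridge number satisfies $b_g(K_1\#K_2)\geq b_g(K_1)+b_g(K_2)-1$ for all knots in $S^3$ and all $g$. We also extend Schubert's inequality for satellites to every genus, with the winding number in place of the wrapping number, provided the companion has $b_g\geq2$. Finally, we show that the tunnel number of a sum of any number of knots is at least half the total tunnel number of the summands, improving the constant $1/3$ of Scharlemann and Schultens. The proofs cut a Heegaard splitting of the sutured knot exterior along annuli and tori and count the handles in each piece.
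\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $b\geq1$, a {\em $(g,b)$--position} of a knot $K$ in $S^3$ is a genus $g$ Heegaard splitting in which $K$ meets each handlebody in $b$ trivial arcs. The least such $b$ is the {\em genus $g$ bridge number} $b_g(K)$, so $b_0$ is the classical bridge number. We also say that $K$ has a {\em $(g,0)$--position} when it is a core of one of the handlebodies, although we keep $b_g(K)\geq 1$. The tunnel number $t(K)$ is one less than the least genus of a $(g,0)$--position, and every $(g,b)$--position gives $t(K)\leq g+b-1$.

Schubert \cite{Schubert} proved that $b_0-1$ is additive under connected sum, and that $b_0$ of a satellite is at least the wrapping number times $b_0$ of its companion; see also \cite{SchultensBridge}. When he introduced $b_g$, Doll \cite{Doll} conjectured that the difficult half of additivity persists in every genus, and he proved this in genus one. Taylor and Tomova \cite{TT} obtained a stronger inequality for meridionally small summands. To our knowledge the conjecture has remained open for each $g\geq2$. Here we prove it.

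\begin{theorem}\label{thm:doll}
For all knots $K_1$ and $K_2$ in $S^3$ and all $g\geq0$,
\[ b_g(K_1\#K_2)\geq b_g(K_1)+b_g(K_2)-1. \]
\end{theorem}

Two results go into the proof. The first distributes a position of a sum among its summands. For $g=0$ it is Schubert's theorem.

\begin{theorem}\label{thm:summands}
Suppose $K_1\#\cdots\#K_n$ has a $(g,b)$--position with $b\geq1$. Then each $K_i$ has a $(g_i,b_i)$--position with $b_i\geq1$, where
\[ \sum_{i=1}^n g_i\leq g \qquad\text{and}\qquad \sum_{i=1}^n (b_i-1)\leq g+b-1. \]
\end{theorem}

The second concerns satellites.

\begin{theorem}\label{thm:satellite}
Let $K$ be a satellite knot in $S^3$ with companion $J$ and winding number $w\neq0$. If $b_g(J)\geq2$, then
\[ b_g(K)\geq |w|\, b_g(J). \]
\end{theorem}

For $g\leq1$ such an inequality is known with the wrapping number in place of $|w|$ \cite{Schubert,TTsat}. We make no claim about the wrapping number in higher genus.

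\begin{example}
If the pattern is a closed braid, then a $(g,b)$--position of $J$ gives a $(g,|w|b)$--position of $K$, so equality holds in Theorem~\ref{thm:satellite}. The hypothesis $b_g(J)\geq2$ is needed: the $(2,2pq+1)$--cable of the $(p,q)$ torus knot has a $(1,1)$--position \cite{MS}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:doll}]
Put $b=b_g(K_1\#K_2)$. A swallow-follow torus exhibits each non-trivial summand as a companion of the sum with winding number one. Hence $b_g(K_i)\leq b$ for both $i$ by Theorem~\ref{thm:satellite}. This settles the case that some $b_g(K_i)$ is $1$.

Otherwise take the positions given by Theorem~\ref{thm:summands}. Tubing along a bridge turns a $(g',b')$--position with $b'\geq2$ into a $(g'+1,b'-1)$--position. Because $b_g(K_i)\geq2$, we can do this $g-g_i$ times, and so $b_g(K_i)\leq b_i-(g-g_i)$. Therefore
\[ b_g(K_1)+b_g(K_2)\leq (b_1+b_2)+(g_1+g_2)-2g\leq (g+b+1)+g-2g=b+1. \qedhere \]
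\end{proof}

The proof of Theorem~\ref{thm:summands} also limits the degeneration of tunnel number.

\begin{theorem}\label{thm:tunnel}
For any knots $K_1,\dots,K_n$ in $S^3$,
\[ t(K_1\#\cdots\#K_n)\geq \tfrac12\big(t(K_1)+\dots+t(K_n)\big). \]
\end{theorem}

Scharlemann and Schultens \cite{SS2} proved this with the constant $1/3$, and with $2/5$ in the absence of $2$--bridge summands. Schirmer \cite{Schirmer} showed that $t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\}$; see also Li \cite{Li}. That gives the case $n=2$, but only the constant $1/n$ in general.

Our approach starts from Baker and Manjarrez-Guti\'errez \cite[Section 3]{BMG}. They read a $(g,b)$--position as a Heegaard splitting of the knot exterior with $2b$ meridional sutures. They compute handle numbers by simplifying annuli with boundary compressions, cutting along them, and adding the handle numbers of the pieces. We follow this plan for summing annuli and companion tori, but we let these surfaces fold up and down. The folds leave critical points on the resulting knots that we call {\em ghosts}, after the ghost arcs of Taylor and Tomova. Once ghosts are allowed, handle counts add exactly (Proposition~\ref{prop:additive}); this parallels the additivity of net extent in \cite{TT}. The main new point is that a genus $g$ function has at most $g$ ghosts that cannot be removed for free (Lemma~\ref{lem:terminal} and Theorem~\ref{thm:ghosts}). The idea of replacing one side of a torus by a model in a solid torus, used in Section~\ref{sec:satellites}, comes from \cite{Schirmer,Li}.

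\begin{remark}
The folds cannot be avoided. Theorem 3.1 of \cite{BMG} asserts that a product annulus can be isotoped to meet a given Heegaard surface in one curve. Applied to a summing annulus, this would split each $(g,1)$--position of $K_1\#K_2$ into $(g_i,1)$--positions with $g_1+g_2=g$. It would follow that $t(K_1\#K_2)\geq t(K_1)+t(K_2)-1$, contrary to the examples of Kobayashi \cite{Kobayashi} and Nogueira \cite{Nogueira}. So that assertion fails for annuli in general, and we do not use it. The same examples show that $g+b-1$ cannot be replaced by $b-1$ in Theorem~\ref{thm:summands}.
\end{remark}

\begin{remark}
Some authors put $b_g(K)=0$ when $K$ is a core, or when $K$ lies in a genus $g$ Heegaard surface. Theorem~\ref{thm:doll} holds with these conventions too. The only new case is $b_g(K_1\#K_2)=0$ with both summands non-trivial. Then $g\geq1$ and the sum has a $(g,1)$--position, so both summands have one. By \eqref{eq:tunnel} below, one summand has tunnel number less than $g$, and hence has $b_g=0$.
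\end{remark}

\section{Morse functions adapted to a knot}

Let $F$ be a Morse function on a closed, connected, oriented $3$--manifold $N$, with $C_j$ critical points of index $j$. The {\em genus} of $F$ is
\[ G(F)=1+C_1-C_0=1+C_2-C_3. \]
It is the genus of the Heegaard splitting obtained by making $F$ self-indexing. We keep critical values distinct by small perturbations.

We will also meet nondegenerate critical circles. According as such a circle is a minimum, a saddle, or a maximum in the normal directions, we perturb it into two critical points of indices $(0,1)$, $(1,2)$, or $(2,3)$. Thus a saddle circle contributes $1$ to $C_1-C_0$, and a circle of extrema contributes $0$.

\subsection{Bridges and ghosts}

\begin{defn}
The function $F$ is {\em adapted} to a knot $L\subset N$ if $L$ has a tubular neighborhood in which
\[ F=u(\theta)+\kappa(\theta)\,r. \]
Here $\theta\in L$, the coordinate $r$ is the square of the radius in the normal disk, $u$ is a Morse function on $L$, and $\kappa\neq0$ at the critical points of $u$. These critical points are the {\em turns}. A turn is a {\em bridge} if it is a local extremum of $F$, and a {\em ghost} otherwise. So a ghost maximum has index $1$ and a ghost minimum has index $2$.

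Let $m(F)$ be the number of maxima of $u$, and let $s(F)$ be the number of ghosts. Let $x(F)=c_1-c_0$, where $c_j$ counts the critical points of index $j$ that do not lie on $L$.
\end{defn}

The difference $C_1-C_0$ is $x(F)$, plus the number of ghost maxima, minus the number of bridge minima. Hence
\begin{equation}\label{eq:count}
x(F)=G(F)+m(F)-1-s(F).
\end{equation}
In particular all four numbers are unchanged when $F$ is replaced by $-F$.

Let $\Theta$ be an annulus or torus in a $3$--manifold, written as the product of an arc or circle, with coordinate $\theta$, and $S^1$. A function $f$ is {\em round} along $\Theta$ if it has no critical point on $\Theta$ and $f|_\Theta=u(\theta)$ for a Morse function $u$. On either side of $\Theta$ there is then a collar in which $f=u(\theta)+\kappa(\theta)r$, where now $r\geq0$ is the collar coordinate. We speak of turns, bridges, and ghosts as before. If $\Theta$ lies in the interior, each turn is a bridge on one side and a ghost on the other.

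In both settings only the sign of $\kappa$ at the turns matters, since elsewhere the term $\kappa r$ can be absorbed into $\theta$. So the germ of the function is determined by $u$ and the types of the turns.

Deleting a thin neighborhood of $L$ from an adapted function leaves a function that is round along the boundary. Conversely, suppose $f$ is round along a boundary torus, and Dehn fill so that the level circles bound disks. Then $f$ extends to a function adapted to the core. Its turns have the same types, and they are the only new critical points.

\begin{lemma}\label{lem:moves}
Let $F$ be adapted to $L$.
\begin{enumerate}
\item The type of a turn can be changed by altering $F$ in a small ball about it, without altering $u$. Changing a ghost to a bridge creates one saddle circle and preserves $G(F)$. Changing a bridge to a ghost creates one circle of extrema.
\item Let $I\subset L$ be an arc whose only turns are a ghost maximum $z$ and a bridge minimum $y$, both in its interior. Suppose the endpoint of $I$ next to $z$ is lower than $y$. Then $z$ and $y$ can be removed by altering $F$ near $I$, without creating critical points. This preserves $G(F)$.
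\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $F$ by $-F$ if necessary, take $\kappa=1$ near the turn. Add $\psi(\theta)\chi(r)$ to $F$. Here $\psi$ is a cutoff function equal to $1$ near the turn. The function $\chi$ is $C^0$--small, supported near $0$, and linear near $0$ with $\chi(0)=0$. Choose it so that $r+\chi(r)$ first decreases and then increases, with one nondegenerate minimum.

Where $\psi$ is not constant, the $\theta$--derivative remains nonzero. So the sign of $\kappa$ at the turn is reversed, and exactly one critical circle appears. It is a saddle if the turn was a ghost maximum, and a minimum if the turn was a bridge minimum. In the first case an index $1$ point becomes an index $3$ point, so $C_1-C_0$ is unchanged.

(2) This is the usual cancellation of critical points; cf.\ \cite{Laudenbach}. Since $\kappa>0$ at both $z$ and $y$, we may take $\kappa=1$ along $I$. By hypothesis there is a function $d\geq0$, supported in the interior of $I$, such that $u-d$ has no critical points on $I$. Subtract $d(\theta)\rho(r)$ from $F$, where $\rho$ is a nonincreasing cutoff function equal to $1$ near $0$. The $r$--derivative is then at least $1$, so no critical points appear off $L$.
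\end{proof}

\begin{lemma}\label{lem:position}
Let $F$ be a Morse function on $S^3$ whose restriction to a knot $K$ is Morse with $m$ maxima.
\begin{enumerate}
\item The knot $K$ has a $(G(F),m)$--position.
\item If $F$ is adapted to $K$, $m=1$, and exactly one turn is a ghost, then $K$ has a $(G(F),0)$--position.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Move $K$ slightly off the critical points of $F$. Near each minimum of $F|_K$, create a cancelling pair of critical points of indices $0$ and $1$, and pull the minimum through the new index $0$ point. Do the same upside down at the maxima. This preserves $G(F)$.

Now $K$ is a union of flow lines of a gradient-like vector field, each running from index $0$ to index $3$. Make the field Morse--Smale by a perturbation away from $K$, and make $F$ self-indexing. Then $K$ meets one handlebody in diameters of $m$ of its $0$--handles, and the other in diameters of $m$ of its $3$--handles.

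(2) We may suppose the ghost is the maximum. Then $K$ is the closure of the descending manifold of an index $1$ point. Once $F$ is self-indexing, $K$ is a loop in the spine of the lower handlebody.
\end{proof}

\subsection{Reeb graphs and terminal ghosts}\label{sec:reeb}

The {\em Reeb graph} $\Gamma$ of $F$ is the space of components of its level sets. The map $\pi_1(N)\to\pi_1(\Gamma)$ is onto, so $\Gamma$ is a tree when $N=S^3$. Each edge $e$ is a family of parallel closed surfaces, whose genus we write as $\gen(e)$. The vertices correspond to the critical points and are of three kinds.
\begin{itemize}
\item A point of index $0$ or $3$ is a leaf, and its edge has genus $0$.
\item A point of index $1$ or $2$ may be trivalent. It then has one edge on one side, the {\em trunk}, and two edges on the other side whose genera add up to that of the trunk.
\item Otherwise it is bivalent, and the genera of its two edges differ by one.
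\end{itemize}
Counting edges by their upper endpoints shows that $G(F)-\beta$ of the index $1$ vertices are bivalent, where $\beta$ is the first Betti number of $\Gamma$. The same holds for index $2$.

If $F$ is adapted to $L$, then $L$ maps to a closed path $\gamma$ in $\Gamma$. At a trivalent ghost, $\gamma$ passes between the two edges other than the trunk. At a bivalent ghost, it arrives and leaves along the edge of smaller genus.

We only need the cases $\beta\leq 1$. If $\Gamma$ is a tree, choose a {\em root} in the interior of an edge $e_0$ and direct everything away from it. If $\Gamma$ has one cycle, direct the cycle coherently and direct all other edges away from it. Either way, each vertex has exactly one incoming edge. These directions are unrelated to the values of $F$.

\begin{defn}
A ghost is {\em terminal} if $\gamma$ both arrives and leaves along the incoming edge of its vertex. Write $\tau$ for the number of terminal ghosts.
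\end{defn}

\begin{lemma}\label{lem:terminal}
If $\Gamma$ is a tree, then $\tau\leq G(F)-\gen(e_0)$. If $\Gamma$ has one cycle, then $\tau\leq G(F)-1$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $\delta(v)$ be the total genus of its outgoing edges minus the genus of its incoming edge. Then $\delta=0$ at leaves, $\delta\geq0$ at trivalent vertices, and $\delta=\pm1$ at bivalent vertices. A terminal ghost lies at a bivalent vertex with $\delta=+1$.

The sum of $\delta$ over all vertices is $-2\gen(e_0)$ in the first case and $0$ in the second. There are $2(G(F)-\beta)$ bivalent vertices. So at most $G(F)-\gen(e_0)$ of them have $\delta=+1$ in the first case, and at most $G(F)-1$ in the second.
\end{proof}

\section{Handle counts of summands}

Let $E(K)$ be the exterior of a non-trivial knot $K$ in $S^3$. For $b\geq1$, let $(E(K),\gamma_b)$ be the sutured manifold in which each of $R_+$ and $R_-$ consists of $b$ meridional annuli. For $b=0$, take $R_+=\bdry E(K)$ and $R_-=\emptyset$.

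A Morse function $f$ on this sutured manifold has $R_-$ and $R_+$ as its bottom and top levels. It has no critical points on the boundary, and it is monotone across each annular suture. Put $x(f)=c_1-c_0$ as before. A $(g,b)$--position of $K$ gives a Heegaard splitting of $(E(K),\gamma_b)$, and hence such a function with
\[ x(f)=g+b-1; \]
see \cite[Section 3.2]{BMG}.

\subsection{Annuli and tori can be made round}

We use the following standard consequence of thin position.

\medskip
\noindent{\bf Thin position.} {\em Let $\Theta\subset E(K)$ be a properly embedded, two-sided, incompressible surface with $\bdry\Theta\subset R_+$. A Heegaard splitting of $(E(K),\gamma_b)$ can be destabilized and untelescoped, without increasing $c_1-c_0$, to a generalized Heegaard splitting with incompressible thin surfaces and strongly irreducible thick surfaces. After an isotopy, $\Theta$ meets the thin and thick surfaces only in curves that are essential in $\Theta$.}
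\medskip

The first assertion is due to Scharlemann and Thompson \cite{ST}; for bridge surfaces see Hayashi and Shimokawa \cite{HS}. For the second see \cite{SchultensSmall,SS1}. Those two papers treat closed splitting surfaces. Their innermost disk and sweepout arguments take place in the interior, away from the annular sutures, and so apply unchanged when $b\geq1$.

\begin{prop}\label{prop:round}
Suppose $K$ has a $(g,b)$--position. Let $\Theta$ be either a disjoint union of essential meridional annuli in $E(K)$ with boundary in $R_+$, or, if $b\geq1$, an incompressible torus. After an isotopy of $\Theta$, there is a Morse function $f$ on $(E(K),\gamma_b)$ that is round along $\Theta$ and has $x(f)\leq g+b-1$.
\end{prop}

\begin{proof}
Take the generalized splitting above. Among positions of $\Theta$ with only essential intersection curves, choose one with the fewest curves. If $\Theta$ is a torus and there are no curves, then $\Theta$ is parallel to a thin surface. We make it a component of a level and tilt it so that it has one circle of minima and one of maxima.

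Otherwise $\Theta$ meets each compression body $C$ in incompressible annuli. An annulus with both ends on $\bdry_-C$ is parallel into $\bdry_-C$. It cannot be a whole component of $\Theta$, since those are essential. So it could be pushed across a thin surface, contrary to minimality. Hence each annulus either spans $C$ or has both ends on $\bdry_+C$.

We define $f$ on $C$ by sweeping in from $\bdry_+C$. Say that $f$ increases in this direction; the other case is symmetric.

Suppose some annulus has both ends on $\bdry_+C$. Then one such annulus $Q$ has a disk $\Delta$ that boundary compresses it to $\bdry_+C$, with interior disjoint from $\Theta$. To see this, make a complete disk system for $C$ meet $\Theta$ minimally and take an outermost arc. If there are no arcs, then the annuli lie in a product, and we take an innermost one with both ends on $\bdry_+C$.

The frontier of a neighborhood of $Q\cup\Delta$ consists of a copy of $Q$ and a disk $D$. Cutting $C$ along $D$ gives a union of compression bodies and balls. In it, $Q$ is parallel into the positive boundary through a solid torus whose interior misses $\Theta$. Let $f$ first pass a critical point of index $2$ with core disk $D$. Then let it sweep across this solid torus and across $Q$, with one circle of tangency. What remains is a union of compression bodies and balls containing one annulus fewer, and we repeat.

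When only spanning annuli remain, they miss some complete disk system, and they are vertical in the product that this system cuts off. We finish with critical points of indices $2$ and $3$ away from $\Theta$.

The resulting function is round along $\Theta$. Each compression body contains critical points of indices $0$ and $1$ only, or of indices $2$ and $3$ only. Its contribution to $c_1-c_0$ is therefore determined by the Euler characteristics of $\bdry_\pm C$. So $x(f)$ is the count for the generalized splitting.
\end{proof}

\subsection{Handle counts add}

\begin{prop}\label{prop:additive}
Let $K_1,\dots,K_n$ be non-trivial knots, $n\geq2$, whose sum $K$ has a $(g,b)$--position with $b\geq0$. Then there are an integer $g'\leq g$ and Morse functions $F_i$ on $S^3$ adapted to $K_i$ such that
\[ \sum_i G(F_i)=g' \qquad\text{and}\qquad \sum_i x(F_i)=g'+b-1. \]
\end{prop}

\begin{proof}
Let $\Theta$ consist of $n-1$ summing annuli that cut $E(K)$ into copies of the $E(K_i)$, with $\bdry\Theta$ in one component of $R_+$. Take $f$ from Proposition~\ref{prop:round} and define $g'$ by $x(f)=g'+b-1$.

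The curves $\bdry\Theta$ divide $R_+\cup R_-$ into $2b+2(n-1)$ level annuli. Cut along $\Theta$, and shave off the corners of each level annulus so that it carries a single turn, which is a bridge. Now $f$ is round along the boundary of each $E(K_i)$, with meridians as level circles. So it extends to a function $F_i$ adapted to $K_i$, and $\sum x(F_i)=x(f)$.

The number $m(F_i)-s(F_i)$ is half the excess of bridges over ghosts. Each turn of $\Theta$ gives one bridge and one ghost. Therefore $\sum\big(m(F_i)-s(F_i)\big)=b+n-1$. By \eqref{eq:count},
\[ \sum_i G(F_i)=x(f)-(b+n-1)+n=g'. \qedhere \]
\end{proof}

\subsection{Ghosts can be removed}

\begin{theorem}\label{thm:ghosts}
Let $F$ be a Morse function on $S^3$ adapted to $K$, and let $e_0$ be any edge of its Reeb tree. Then $K$ has a $(G(F),b)$--position with
\[ 0\leq b\leq x(F)+1-\gen(e_0). \]
If the surfaces of $e_0$ meet $K$, then we may take $b\geq1$.
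\end{theorem}

\begin{proof}
Root the tree in $e_0$, and put $b=m(F)-s(F)+\tau$. By \eqref{eq:count} and Lemma~\ref{lem:terminal},
\[ b=x(F)+1-G(F)+\tau\leq x(F)+1-\gen(e_0). \]

First change each terminal ghost to a bridge using Lemma~\ref{lem:moves}(1). This preserves $G$ and $m$, and it alters the tree only near the vertices concerned. Now no ghost is terminal and $m-s=b$. We will cancel the remaining ghosts against bridges one at a time, preserving these two properties and the genus.

Let $z$ be a ghost whose vertex $v$ is as far as possible from the root. Replacing $F$ by $-F$ if necessary, suppose $z$ is a maximum. For small $\epsilon$, let $R$ be the component of $F^{-1}[F(z)-\epsilon,F(z)+\epsilon]$ that contains $z$.

Since $z$ is not terminal, one of the two arcs of $K$ descending from $z$ follows an outgoing edge. Let $S$ be the surface of that edge at height $F(z)-\epsilon/2$, and let $P$ be the side of $S$ away from the root. There is no ghost in $P$, by the choice of $z$. So this arc descends to a bridge minimum $y\in P$.

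{\bf Case 1.} The vertex $v$ is trivalent.

The other arc descends to height $F(z)-\epsilon$ within $R$, outside $P$. Shrink the values of $F$ on $P$ toward its value on $S$ until $F(y)>F(z)-\epsilon$. This changes neither the level surfaces in $P$ nor the critical points. (Shrinking one side of a level surface in this way is also a step in \cite{SchultensBridge}.) Now Lemma~\ref{lem:moves}(2) cancels $z$ with $y$ inside $P\cup R$.

{\bf Case 2.} The vertex $v$ is bivalent.

Both arcs descend into $P$, to bridge minima $y$ and $y'$. If $y\neq y'$, then Lemma~\ref{lem:moves}(2) cancels $z$ with the higher of the two, inside $P\cup R$. If $y=y'$, then $z$ and $y$ are the only turns. In that event $b=0$, the knot misses the surface at the root, and we finish by Lemma~\ref{lem:position}(2).

Each cancellation lowers both $m$ and $s$ by one and preserves $G$. It takes place inside $P\cup R$, which is bounded by level surfaces and contains neither the root nor another ghost. The rooted tree is unchanged outside this region. So no other ghost becomes terminal, and we may continue. When no ghosts remain we have $m=b$, and Lemma~\ref{lem:position}(1) completes the proof.
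\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summands}]
Trivial summands have $(0,1)$--positions, so we may assume that $n\geq2$ and that all summands are non-trivial. Take the functions $F_i$ of Proposition~\ref{prop:additive}. Apply Theorem~\ref{thm:ghosts} to each, using an edge whose surfaces meet $K_i$. This gives $(g_i,b_i)$--positions with $g_i=G(F_i)$ and $1\leq b_i\leq x(F_i)+1$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tunnel}]
Again we may assume that $n\geq2$ and that all summands are non-trivial. Suppose the sum has a $(g,b)$--position with $g\geq1$ and $b\geq0$, and take the functions $F_i$ of Proposition~\ref{prop:additive}. For any edge $e_i$ of the Reeb tree of $F_i$, Theorem~\ref{thm:ghosts} gives
\[ t(K_i)\leq G(F_i)+x(F_i)-\gen(e_i). \]
Hence $\sum t(K_i)\leq 2g'+b-1-\sum\gen(e_i)$. If $g'\geq1$, then some tree has a bivalent vertex, so some $e_i$ can be chosen with positive genus. Whether or not $g'\geq 1$, we conclude that
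\begin{equation}\label{eq:tunnel}
\sum_i t(K_i)\leq 2g+b-2.
\end{equation}
Take $g=t(K_1\#\cdots\#K_n)+1$ and $b=0$.
\end{proof}

\section{Satellites}\label{sec:satellites}

We will discard the given function on the companion solid torus and replace it by one pulled back from a disk or an annulus.

\subsection{Extending functions over disks and annuli}

Let $D$ be a compact planar surface and let $u$ be a Morse function on $\bdry D$. For an extension of $u$ with no critical points on $\bdry D$, bridges and ghosts are defined as before. A {\em chord} for a turn $z$ is an arc in $D$ joining $z$ to a regular point $z'$ of $u$ with $u(z')=u(z)$.

\begin{lemma}\label{lem:extend}
Suppose $u$ has $m$ maxima. Let $Z$ and $Z'$ be disjoint sets of turns, and suppose the turns in $Z$ have pairwise disjoint chords. Then $u$ extends to a Morse function on $D$ whose set of ghosts is $Z\cup Z'$. The extension has exactly $|Z'|$ interior extrema and $m-|Z|-\chi(D)$ saddles.
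\end{lemma}

\begin{proof}
The modification in Lemma~\ref{lem:moves}(1) depends only on $\theta$ and $r$, so it applies to surfaces. It changes a bridge to a ghost by adding an interior extremum, and a ghost to a bridge by adding a saddle. So we may assume $Z'=\emptyset$.

Suppose first that $Z=\emptyset$. Embed $D$ in the plane, extend $u$ harmonically, and add a small generic linear function. The result is Morse, with no interior extrema and no critical points on $\bdry D$. Its boundary values become $u$ again after reparametrizing $\bdry D$ and $\mathbb R$. Now change every ghost to a bridge.

In general we first define the function near each chord. Suppose $z\in Z$ is a maximum; minima are symmetric. Use the height function $Y$ on the region $\{Y\geq-X^2,\ X\leq1\}$ of the $(X,Y)$--plane, shifted by $u(z)$. Here $z=(0,0)$, $z'=(1,0)$, and the chord is the horizontal segment between them. This model has no critical points, and $z$ is a ghost in it.

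Delete a neighborhood of the chord and round the corners. We may do so in such a way that the new boundary arc above the chord is monotone, while the one below it has a single turn, which is a bridge maximum. After treating all the chords we are left with a surface on which every turn is to be a bridge, and the first case applies to each component.

Finally, build $D$ by its sublevel sets. Each bridge minimum adds a $0$--handle, and each ghost maximum or saddle adds a $1$--handle. So $\chi(D)$ equals $m-|Z|$ minus the number of saddles.
\end{proof}

\begin{lemma}\label{lem:chords}
Let $F$ be adapted to $L\subset N$, with $F|_L=u$, Reeb graph $\Gamma$, and closed path $\gamma$. Let $Z$ be the set of ghosts that are not terminal. In each of the following cases, the turns in $Z$ have pairwise disjoint chords in $D$.
\begin{enumerate}
\item The graph $\Gamma$ is a tree, rooted at a point of $\gamma$, and $D$ is a disk whose boundary carries $u$.
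\item The graph $\Gamma$ has one cycle, along which $F$ has $n$ local maxima. The path $\gamma$ generates $\pi_1(\Gamma)$, and the cycle is directed accordingly. The surface $D$ is an annulus whose outer boundary carries $u$. Its inner boundary carries a Morse function with $n$ maxima, all higher than every value of $u$, and $n$ minima, all lower than every value of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), cut $L$ open at a point over the root. In case (2), lift $\gamma$ to the universal cover of $\Gamma$. Either way $\gamma$ becomes a path in a directed tree. In case (1) it starts and ends at the root. In case (2) it runs from the backward end to the forward end of the {\em axis}, the line covering the cycle.

Let $z\in Z$ lie at the vertex $v$. In at least one of the two directions from $z$, the path follows an outgoing edge. Suppose that in some such direction it comes back to $v$, and let $z'$ be the first point at which it does. We call $[z,z']$ the {\em return arc} of $z$, making one choice if there are two. The point $z'$ is regular, because $v$ corresponds to only one critical point, and $u(z')=u(z)$.

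A return arc is the closure of a component of the preimage of an open branch of the tree leading out of $v$. Given two such branches at different vertices, either their closures are disjoint or one contains the closure of the other. So return arcs are nested or disjoint, and their endpoints are distinct.

In case (1), every $z\in Z$ has a return arc. Joining the two ends of each gives the required chords.

In case (2), choose the return arcs equivariantly. A return arc cannot be nested with one of its translates, so the arcs descend to a nested or disjoint family in $L$. They give disjoint chords parallel to the outer boundary of $D$.

Suppose $z\in Z$ has no return arc. Traced backward along an outgoing edge, $\gamma$ would have to come back to $v$. So $\gamma$ arrives at $z$ along the incoming edge, leaves along the axis, and never returns to $v$. In particular $z$ lies in no return arc. Both edges that $\gamma$ uses at $z$ belong to the axis, so $v$ is a local extremum of $F$ along the cycle. Hence there are at most $2n$ such ghosts in $L$.

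The inner boundary of $D$ has $2n$ monotone arcs, and each takes every value of $u$. Join the remaining ghosts to points of the same height on distinct monotone arcs, in the same cyclic order. These spanning chords can be drawn disjoint from one another and from the earlier chords.
\end{proof}

\subsection{Bridge positions pass to the companion}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
Let $V\supset K$ be the companion solid torus, with core $J$, and put $b=b_g(K)$. Since $J$ is non-trivial and $w\neq0$, the torus $T=\bdry V$ is incompressible in $E(K)$. Take $f$ from Proposition~\ref{prop:round}. Shave the corners of $R_\pm$ as in Proposition~\ref{prop:additive}, and extend over a neighborhood of $K$. We obtain a function $F$ on $S^3$ that is round along $T$ and adapted to $K$, with $b$ maxima on $K$ and no ghosts. By \eqref{eq:count}, $G(F)\leq g$.

Let $N$ be the Dehn filling of $V$ in which the level circles of $T$ bound disks, and let $L$ be the core of the filling. Then $F|_V$ extends to a function $F_N$ adapted to $L$. From now on $m$, $s$, $x$, $\tau$, and $\Gamma$ refer to $F_N$ and $L$. In particular, $x$ is the contribution of $V$ to $C_1-C_0$ for $F$, including the critical points on $K$. This has the following consequence.
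\begin{itemize}
\item[$(*)$] Replace $F|_V$ by a function with the same germ along $T$ whose contribution to $C_1-C_0$ is at most $x$. Then the new function $F'$ on $S^3$ has $G(F')\leq g$.
\end{itemize}

Since $\pi_1(N)$ is cyclic, $\Gamma$ has at most one cycle. Once its edges are directed, we let $Z'$ be the set of terminal ghosts and $Z$ the set of the other ghosts, so that $|Z|=s-\tau$. We use $T$ and $L$ to index the same turns.

{\bf Case 1.} The graph $\Gamma$ is a tree.

We show that $b_g(J)=1$, contrary to hypothesis. By Lemma~\ref{lem:position}(1), it suffices to find a function of genus at most $g$ with just one maximum on $J$.

If $G(F_N)=0$, then $N=S^3$, and the level circles of $T$ are longitudes of $V$. So $J$ is isotopic to a level circle of $F$, and we tilt this circle to have one maximum.

Suppose instead that $G(F_N)\geq1$. Root $\Gamma$ at a point of $\gamma$. Lemmas~\ref{lem:chords}(1) and~\ref{lem:extend} give a function on a disk $D$ with the boundary values and types of $F|_V$. It has $\tau$ interior extrema. By \eqref{eq:count} and Lemma~\ref{lem:terminal}, its number of saddles is
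\[ m-(s-\tau)-1=x-G(F_N)+\tau\leq x. \]
If $\tau=0$, add a cancelling pair consisting of an extremum and a saddle. There are still at most $x$ saddles, since $G(F_N)\geq1$. So in either event there is an interior extremum $p$.

Identify $V-J$ with $(D-p)\times S^1$ so that the fibers in $T$ are the level circles, and pull the function back. It extends over $V$ with $J$ as a circle of extrema. Perturb the critical circles so that $J$ carries one maximum and one minimum. The contribution of $V$ to $C_1-C_0$ is the number of saddles, so $(*)$ provides the required function.

{\bf Case 2.} The graph $\Gamma$ has a cycle.

Then $N=S^1\times S^2$, the level circles of $T$ are meridians of $V$, and $\pi_1(N)\to\pi_1(\Gamma)$ is an isomorphism. The knot $L$ represents a generator, and $K$ represents $\pm w$ times a generator. Let $n\geq1$ be the number of local maxima of $F_N$ along the cycle.

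We first show that $b\geq|w|n$. Lift the image of $K$ to the universal cover of $\Gamma$. Mark the first time that the lift reaches each vertex of the axis at which the height along the axis has a local extremum. One period of the lift contains $2|w|n$ marked times, and the heights at these times go alternately up and down. So $F|_K$ has at least $|w|n$ maxima.

Next we show that $b_g(J)\leq n$. Take the annulus $D$ of Lemma~\ref{lem:chords}(2). Lemma~\ref{lem:extend} gives a function on $D$ with the values and types of $F|_V$ on the outer boundary, and with only bridges on the inner boundary. It has $(m+n)-(s-\tau)$ saddles.

Identify the complement in $V$ of a neighborhood of $J$ with $D\times S^1$, where the fibers are meridians. Pull the function back, and extend it to a function adapted to $J$. This adds $n$ critical points of index $0$ and $n$ of index $3$. After the critical circles are perturbed, the contribution of $V$ to $C_1-C_0$ is therefore
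\[ m-s+\tau\leq m-s+G(F_N)-1=x, \]
by Lemma~\ref{lem:terminal} and \eqref{eq:count}. By $(*)$ we have a function of genus at most $g$ with $n$ maxima on $J$. Lemma~\ref{lem:position}(1) gives $b_g(J)\leq n$.

Therefore $b_g(K)=b\geq|w|\,n\geq|w|\,b_g(J)$.
\end{proof}

\end{document}
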